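\documentclass[12pt]{amsart}
\usepackage{amssymb, amsfonts, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}^1}
\newcommand{\PP}{\mathcal P}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title{Outer Lipschitz Types of Real Algebraic Surface Germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which outer Lipschitz types of surface germs contain a real algebraic germ.
They are exactly the types defined by finite combinatorial objects that we call symmetric pizzas.
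The singularity need not be isolated, and its sheets may be tangent to each other in any way.
In particular, every arc-symmetric subanalytic surface germ is outer Lipschitz equivalent to a real algebraic germ.
For normally embedded germs the answer becomes an explicit test on the H\"older complex.
The test involves involutions of graphs and the powers of $2$ in the denominators of the exponents.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A \emph{surface germ} in this paper is a closed two-dimensional subanalytic germ at the origin of $\R^n$.
Its \emph{outer metric} is the Euclidean distance, and its \emph{inner metric} is given by the lengths of paths.
The germ is \emph{normally embedded} when these metrics are comparable.
Two germs have the same \emph{outer Lipschitz type} when some homeomorphism between them is bi-Lipschitz for the outer metrics.
We do not require this homeomorphism to be subanalytic.

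Classification results for surface germs usually have two parts: a finite set of data determines the germ, and a realization theorem tells which data occur.
For the inner metric the data are the H\"older complexes of Birbrair \cite{B}, and their realization is due to Birbrair and Sobolevsky \cite{BS}.
The outer metric also records how the sheets of a surface approach each other.
This is described by the pizzas of \cite{BFGG}, the snakes of Gabrielov and Souza \cite{GS}, and the $\sigma\tau$-pizzas of Birbrair and Gabrielov \cite{BG1}.
In \cite{BG2}, the starting point of this paper, Birbrair and Gabrielov obtained both parts for normal pairs of H\"older triangles.

The germs in these realization theorems are glued from pieces, and inequalities are needed to define them.
We ask which types can be defined by equations, that is, which outer Lipschitz geometries belong to real algebraic surface singularities.

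The topological question has a classical answer.
By the results of Sullivan \cite{Su}, Benedetti and Ded\`o \cite{BD}, and Akbulut and King \cite{AK}, a compact two-dimensional polyhedron is homeomorphic to a real algebraic set if, and only if, all its links have even Euler characteristic.
The passage from Nash sets to algebraic sets, again up to homeomorphism, is studied in \cite{GT}.
One metric case of the question comes from the theorem of Birbrair and Mostowski \cite{BM}, which provides normally embedded semialgebraic models.
Whether such a model can be algebraic was investigated for complex surfaces by Birbrair, Fernandes and Neumann \cite{BFN}, and was recently settled for algebraic curves by Jelonek, Menani and Michalska \cite{JMM}.

Our main result (Theorem \ref{main}) states that the following four classes of germs have the same outer Lipschitz types:
real algebraic surface germs, real analytic surface germs, arc-symmetric surface germs, and models of symmetric pizzas.
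A \emph{symmetric pizza} is a finite collection of fractional polynomials in two variables, closed under changes of sign and equipped with a pairing.
Its axioms can be checked in finitely many steps, so the theorem lists all the algebraic types.

Section \ref{sec:prelim} collects the results that we use.
Section \ref{sec:pizza} defines symmetric pizzas and shows that each of them determines an outer Lipschitz type.
Section \ref{sec:exist} associates a symmetric pizza with an arc-symmetric surface germ.
The treatment of signs there is a two-variable relative of the real tree model of Koike and Parusi\'nski \cite{KP}.

Section \ref{sec:real} realizes every symmetric pizza by a real algebraic germ.
Taking a Zariski closure would add new sheets, and a direct approximation would destroy the tangency of the old ones.
We arrange the tangencies in towers of line bundles over curves, and make the towers algebraic one level at a time.
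This adapts to the metric problem the idea of resolution towers of Akbulut and King \cite{AK}.

Section \ref{sec:holder} finds all H\"older complexes of normally embedded real algebraic germs (Theorem \ref{lne}).
They are characterized by a finite recursive condition, which depends on the arithmetic of the exponents and is NP-hard to check.

The symmetric pizza of a germ is not unique.
For a given germ that is not normally embedded we prove no bound on the size of the pizzas that have to be tried.
Thus we obtain a decision procedure only in the normally embedded case.

\section{Preliminaries}\label{sec:prelim}

We write $a\lesssim b$ when $a\le Cb$ near the origin for a constant $C$, and $a\asymp b$ when $a\lesssim b\lesssim a$.
For a germ $X$, let $X_t=X\cap\{|p|=t\}$.
An \emph{arc} of $X$ is a convergent Puiseux series $\gamma(t)\in X_t$.
A \emph{unit} is an analytic function that does not vanish at the point considered.

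\begin{definition}
The \emph{denominator} of a Puiseux series $b=\sum a_rt^r$, where $a_r\in\R^n$, is the least common denominator $m$ of the exponents occurring in it.
Its \emph{conjugate} is $\bar b=\sum(-1)^{mr}a_rt^r$.
Truncations are denoted by $b_{\le q}$ and $b_{<q}$.
Note that $(\bar b)_{\le q}$ is either $b_{\le q}$ or the conjugate of $b_{\le q}$.
\end{definition}

\begin{definition} (Compare Kurdyka \cite{Ku}.)
A surface germ $X$ is \emph{arc-symmetric} if every analytic germ $\alpha:(\R,0)\to(\R^n,0)$ with $\alpha(s)\in X$ for $s>0$ also has $\alpha(s)\in X$ for $s<0$.
\end{definition}

Real analytic germs are arc-symmetric.
If $\gamma$ is an arc of an arc-symmetric germ, then so is $\bar\gamma$.

\begin{lemma}\label{prep}
Let $g(t,y)$ be a globally subanalytic function on a subset of $\{t>0\}$.
There is a finite set $\Theta$ of Puiseux series with the following property.
In each of the two regions below, for a suitable $m$, the function $g$ is nowhere defined, or identically zero, or a monomial times a unit.

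{\bf (A)} The region is $y=y_0(t)+t^q\eta$, with $(t,\eta)$ near $(0,\eta_0)$, where $y_0$ is a Puiseux series and $\eta_0$ is not the limit of $t^{-q}(\theta-y_0)$ for any $\theta\in\Theta$.
The monomial is a power of $t^{1/m}$, and the unit is analytic in $(t^{1/m},\eta)$.

{\bf (B)} The region is given by small positive values of $u_1=(y/t^q)^{1/m}$ and $u_2=(t^{q'}/y)^{1/m}$, where no $\theta\in\Theta$ has its order in $(q,q')$.
If $q'=\infty$, we take $u_2=t^{1/m}$.
The monomial and the unit are in the variables $u_1,u_2$.
\end{lemma}

\begin{proof}
We use the preparation theorem \cite{LR,Pa}.
For small $t$, the graphs of finitely many Puiseux series cut the domain into strips.
On each strip $g$ is zero or has the form
$$a(t)\,|y-\theta(t)|^\alpha\,U\big(t^{1/m},\,a_1(t)|y-\theta(t)|^{1/m},\,a_2(t)|y-\theta(t)|^{-1/m}\big).$$
Here $a,a_1,a_2,\theta$ are Puiseux series and $\alpha\in\Q$.
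The arguments of $U$ are bounded, and $U$ is analytic and nonzero near the closure of their range.
Let $\Theta$ consist of the boundaries of the strips and of the series $\theta$.
In both regions $y-\theta$ is a monomial times a unit, for every $\theta\in\Theta$.
Hence the region lies in one strip or misses the domain.
The arguments of $U$, being bounded, are analytic there.
\end{proof}

\begin{theorem}\label{relnash} \emph{(See \cite{AKrel}.)}
A closed smooth manifold with finitely many closed submanifolds in general position is diffeomorphic to a nonsingular real algebraic set, in such a way that the submanifolds become nonsingular algebraic subsets.
\end{theorem}

By resolution of singularities, such an algebraic set is the real locus of a smooth projective variety.
Since real projective space is an algebraic subset of a sphere, we may assume that the set is an algebraic subset of a unit sphere.

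\begin{lemma}\label{approx} \emph{(See \cite[Section 12.3]{BCR}.)}
On a compact nonsingular real algebraic set, a smooth section of an algebraic line bundle is a $C^\infty$ limit of regular sections.
They can be chosen with the same jets, of any fixed order, at finitely many given points.
\end{lemma}

The second statement follows from the first by a small correction in a fixed finite-dimensional space of sections.
We apply the lemma to the bundles $\OO(d)$ on $\RP$, and to tensor products of powers of the bundles $\OO(C)$ of nonsingular curves on a surface.

\section{Symmetric pizzas and their models}\label{sec:pizza}

Fix rational numbers $1=q_0<\dots<q_{k-1}$, and put $q_k=\infty$.
For $e\in\Q^2$ let $z^e=t^{e_1}x^{e_2}$.
The number $e(\mu)=e_1+\mu e_2$ is the \emph{weight} of $z^e$ at $\mu$.
The reader may think of $t$ as the distance to the origin, and of $x$ as the distance to an arc.

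\begin{definition}\label{word}
Let $1\le i\le k$.
A \emph{center of stage} $i$ is a sum $c=\sum_{j<i}a_jt^{q_j}$, where $a_j\in\R^n$ and $|a_0|=1$.
A \emph{word of stage} $i$ is a finite sum with coefficients in $\R^n$,
$$F=\sum c_ez^e=c(t)+vx+\cdots.$$
Here $c=c_F$ is a center of stage $i$, $|v|=1$, and the omitted terms satisfy $e(\mu)>\mu$ for $q_{i-1}<\mu<q_i$.
Words of different stages are regarded as different.

Let $\Lambda(F)\subset\Q^2$ be the lattice generated by the exponents of $F$.
The four characters $\chi:\Lambda(F)\to\{\pm1\}$ define four distinct words $\chi F=\sum\chi(e)c_ez^e$, the \emph{orbit} of $F$.
Finally, $\delta_{FG}(t,x)$ denotes the largest of the monomials occurring in $F-G$, and $\delta_{FF}=0$.
\end{definition}

\begin{definition}\label{end}
Let $0\le j<k$.
Words of stages $j$ and $j+1$ are called \emph{ends at} $q_j$, and all their weights are then taken at $q_j$.
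For an end $F$, let $F_{\le r}$ be the sum of its terms of weight at most $r$.
The \emph{base} of $F$ is the sum $(c_F)_{<q_j}$ of its terms of weight less than $q_j$.
For $N\in\Z$ put
$$F^{[N]}=\sum \exp\big(\pi\sqrt{-1}\,N e(q_j)\big)\,c_ez^e .$$
If $F$ and $G$ have the same stage, $\kappa_N(F,G)$ is the maximum of $q_j$ and the least weight in $F^{[N]}-G$. It is $\infty$ when $F^{[N]}=G$.
For different stages, $\kappa_N(F,G)=q_j$.

Let $m(F)$ be the least common denominator of the weights of $F$, and let $\bar F=F^{[m(F)]}$.
Note that $F^{[N]}=F$ if, and only if, $2m(F)$ divides $N$.
\end{definition}

\begin{definition}\label{pizza}
A \emph{symmetric pizza} $\PP$ consists of the numbers $q_j$, finite sets $\W_i$ of words of stage $i$, a finite set $\A$ of centers of stage $k$, and, for each $0\le j<k$, an involution $F\mapsto F^*$ of the set $\W_j\sqcup\W_{j+1}$ of ends at $q_j$.
Here $\W_0=\emptyset$.
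The following conditions are required.

{\bf (P1)} Each $\W_i$ is a union of orbits. The set $\A$ is closed under conjugation and contains the centers of all words in $\W_k$.

{\bf (P2)} The ends $F$ and $F^*$ have the same base.

{\bf (P3)} $\kappa_N(F^*,G^*)=\kappa_N(F,G)$ and $\kappa_N(F,F^*)=q_j$, for all ends $F,G$ at $q_j$ and all $N$.
\end{definition}

\begin{remark}\label{conseq}
The conditions are periodic in $N$, and they only compare coefficients up to sign.
Thus one may take signed basis vectors as coefficients.
For $r\ge q_j$, condition (P3) has the following consequences.
The truncation $H=F_{\le r}$ determines $H^*=F^*_{\le r}$, and $m(H)=m(H^*)$.
The word $H^*$ is neither $H$ nor $\bar H$.
If $\bar H$ is also a truncation of an end of $\PP$, then $(\bar H)^*=\overline{H^*}$.
\end{remark}

\begin{example}
Let $k=1$ and $\A=\{(\pm t,0,0)\}$.
Let $\W_1$ consist of the four words $(\pm t,x,\pm x^{3/2})$, and let $*$ change the sign of the first coordinate.
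This symmetric pizza describes the cuspidal edge $p_3^2=p_2^3$.
\end{example}

\begin{definition}\label{space}
For an end $F$ at $q_j$, put $\lambda_F=x/t^{q_j}$ if $F$ has stage $j+1$, and $\lambda_F=t^{q_j}/x$ if it has stage $j$.
The \emph{slice} of a word is the set of pairs $(t,x)$, with $t>0$ small and $x\ge0$, such that $\lambda<2/3$ at each of its ends.

The space $|\PP|$ consists of the slices, one \emph{arc} $\{t>0,\,x=0\}$ for each $c\in\A$, and the origin.
The side $x=0$ of a slice of stage $k$ is identified with the arc of its center.
The slices of $F$ and $F^*$ are glued over $1/3<\lambda<2/3$ by the rule $\lambda_{F^*}=1-\lambda_F$, with $t$ unchanged.
This produces a \emph{band}, with coordinates $t$ and $\lambda=\lambda_F\in(0,1)$.

For a small $\epsilon>0$ we define two kinds of \emph{patches}.
A \emph{ring patch} is formed by the slices with a given stage and center, restricted to $\lambda\le2\epsilon$ at each end.
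Its \emph{core} is given by $\lambda\le\epsilon$.
A \emph{bundle} is a class of ends with the same truncation $F_{\le q_j}$.
The bands of a bundle, restricted to $\epsilon/2\le\lambda\le1-\epsilon/2$, form a \emph{bundle patch}.
Its core is given by $\epsilon\le\lambda\le1-\epsilon$.
The cores cover all the slices.
\end{definition}

\begin{definition}\label{realization}
A map $f$ from $|\PP|$ to a Euclidean space is a \emph{realization} of $\PP$ if the following holds for all small $\epsilon$.

{\bf (R1)} $|f|\lesssim t$, the map $f$ is Lipschitz in $(t,x)$ on each slice and arc, and $|t(p)-t(p')|\lesssim|f(p)-f(p')|$.

{\bf (R2)} There are curves $b_c(t)$, indexed by the centers, with $|b_c-b_{c'}|\asymp|c-c'|$, such that $|f-b_c|\lesssim x$ on each slice or arc with center $c$.

{\bf (R3)} For two points with the same $t$ in a ring patch, respectively in a bundle patch,
\begin{align*}
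|f(F,x)-f(G,x')|&\asymp|x-x'|+\delta_{FG}(t,x),\\
|f(F,\lambda)-f(G,\lambda')|&\asymp t^{q_j}|\lambda-\lambda'|+t^{\kappa_0(F,G)}.
\end{align*}

{\bf (R4)} If $p$ lies in the core of a patch, $p'$ lies outside this patch, and $t(p)=t(p')$, then $|f(p)-f(p')|\gtrsim x(p)$.
\end{definition}

On the overlap of two slices both values of $x$ are comparable to $t^{q_j}$, and the two centers differ by $O(t^{q_j})$. So the choice of a slice does not matter.

\begin{proposition}\label{unique}
Let $f$ be a realization of $\PP$.

{\bf (i)} The map $f$ is injective, and $f'\circ f^{-1}$ is bi-Lipschitz for any other realization $f'$.

{\bf (ii)} Let $h$ be a vector function on $|\PP|$ that vanishes on the arcs and at the origin.
Suppose that $|h|\le\eta x$ and $|\nabla_{t,x}h|\le\eta$ on the slices.
Suppose also that its values on the slices of $F$ and $G$, at equal coordinates, differ by at most $\eta\,\delta_{FG}$ in a ring patch and by at most $\eta\,t^{\kappa_0(F,G)}$ in a bundle patch.
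Then $h\circ f^{-1}$ is $C\eta$-Lipschitz, with $C$ independent of $h$.
\end{proposition}

\begin{proof}
Take two points $p,p'$ with $t'\le t$.
If $t'\le t/2$, then $|f(p)-f(p')|\asymp t$.
Otherwise move $p$ inside its slice or arc, by a distance $O(t-t')$, to a point $p''$ with $t(p'')=t'$.
By (R1),
$$|f(p)-f(p')|\asymp|t-t'|+|f(p'')-f(p')|.$$
So we may assume that $t=t'$.
If one of the points lies in the core of a patch containing the other, we apply (R3).
If not, (R4) gives $|f(p)-f(p')|\gtrsim x+x'$, and then (R2) gives
\begin{equation}\label{far}
|f(p)-f(p')|\asymp x+x'+|c(t)-c'(t)|.
\end{equation}
These expressions do not depend on $f$, and they are positive for $p\ne p'$. This proves (i).
The same cases prove (ii).
\end{proof}

We now construct a realization.
Let $V$ be a sum of copies of $\R^n$, one for each exponent occurring in $\PP$.
For a word or a center $F$, let $\hat F=(c_ez^e)_e\in V$.
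For an end $F$ at $q_j$, let $F^\circ(t)$ be the part of $\hat F(t,t^{q_j})$ of weight at least $q_j$.
Let $[F]$ denote the pair $\{H,\bar H\}$, where $H=F_{\le q_j}$, together with the index $j$.
Then $[\bar F]=[F]\ne[F^*]$.

Choose smooth functions $\varphi,\psi\ge0$ on $(0,1)$.
We require that $\varphi=1$ on $(0,1/3]$, that $\varphi(\lambda)+\varphi(1-\lambda)=1$, and that $\psi>0$ exactly on $(1/4,3/4)$.

\begin{definition}\label{model}
The \emph{model} of $\PP$ is the following map $f_0$ to the sum of $V$ and of one copy of $V\oplus V$ for each class $[F]$.
On the arc of $c$ it equals $\hat c$.
On the part of the slice of $F$ where $\lambda\le1/4$ at each end, it equals $\hat F$.
On the band of $F$ and $F^*$, its component in $V$ is
$$\varphi(\lambda_F)\hat F+\varphi(\lambda_{F^*})\hat F^*,$$
its component number $[F]$ is $\psi(\lambda_F)\,(F^\circ,\lambda_FF^\circ)$, and similarly for $[F^*]$.
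All other components are zero.
\end{definition}

\begin{proposition}
The model is a realization of $\PP$.
\end{proposition}

\begin{proof}
Each monomial of $F-c_F$ is $O(x)$ on the slice, and so has bounded gradient.
This gives (R2) with $b_c=\hat c$, and the Lipschitz property on the slices.
We also have $|f_0|\asymp t$.
The component $e=(1,0)$ of $f_0$ in $V$ has norm $t$, except on the middle thirds of the bands at $q_0$.
Near such a middle third, the component $[F]$ gives the numbers $\psi(\lambda)t$ and $\lambda\psi(\lambda)t$.
The coordinate $t$ is a smooth function of these two numbers, homogeneous of degree one.
This proves (R1).

The component $e=(0,1)$ of $\hat F$ has norm $x$, which proves (R3) in ring patches.
In a bundle patch, the part of $f_0$ of weight $q_j$ is $t^{q_j}g(\lambda)$, with the same $g$ for all the bands.
The map $g$ is an injective immersion.
Indeed, on $(1/4,3/4)$ the value of $\lambda$ is read from the component $[F]$.
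Elsewhere it is read from the component $(0,1)$, and the two sides are distinguished because $F_{\le q_j}\ne F^*_{\le q_j}$.
For equal $\lambda$, the least weight at which the values on $F$ and $G$ differ is $\kappa_0(F,G)=\kappa_0(F^*,G^*)$.
This difference is seen in $V$ outside the middle third, and in the component $[F]$ on it.
This proves (R3).

Suppose that (R4) fails along a sequence with $t\to0$, so that $|f_0(p)-f_0(p')|=o(x(p))$.
Assume first that one of the points has $\lambda_F\in[0.3,0.7]$ for an end $F$ at $q_j$.
The component $[F]$ of that point has size $\asymp t^{q_j}$.
If it is $p$, then $x(p)\asymp t^{q_j}$.
If it is only $p'$, the component $(0,1)$ shows that $x(p)\lesssim t^{q_j}$.
So the distance is $o(t^{q_j})$.
Then the other point lies on the band of an end $G$ with $[G]=[F]$ and with the same base, and $\lambda-\lambda'\to0$.
Moreover, the parts of weight $q_j$ of $F^\circ$ and $G^\circ$ are equal and not opposite.
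Thus $F$ and $G$ belong to one bundle, and $p'$ lies in the patch, a contradiction.

In the remaining case the components in $V$ are $\hat F(t,x)$ and $\hat G(t,x')$, with $x'/x\to1$.
Hence $F$ and $G$ have the same stage and center, and $\delta_{FG}=o(x)$.
If $p$ lies in the core of a bundle patch, this also forces $F$ and $G$ into one bundle.
Again $p'$ lies in the patch.
\end{proof}

\section{The symmetric pizza of an arc-symmetric germ}\label{sec:exist}

Throughout this section $X$ is an arc-symmetric surface germ.
For a Puiseux series $b$ in $\R^n$ and a rational $q\ge1$, put $Z_t=t^{-q}(X_t-b(t))$.
Let $Z(b,q)$ be the set of limit points of $Z_t$ as $t\to0$.

\begin{lemma}\label{regular}
There is a finite set $S$ of arcs of $X$, closed under conjugation, with the following properties.

{\bf (i)} Each component of the complement of these arcs in $X\setminus\{0\}$ is a graph $p=p_\sigma(t,y)$ over a strip $\theta_1(t)<y<\theta_2(t)$. Here $y$ is a coordinate of $p$, and $\partial p_\sigma/\partial y$ is bounded.

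{\bf (ii)} Suppose that $w_0\in Z(b,q)$ is not the limit of $t^{-q}(\gamma-b)$ for any $\gamma\in S$.
Then near $w_0$ the set $Z_t$ is a finite union of graphs $w=w_\sigma(t^{1/m},\eta)$ over a coordinate $\eta$ of $w$.
The maps $w_\sigma$ are analytic and coincide for $t=0$.
The distance between two of them is comparable to a power of $t$, uniformly in $\eta$.
\end{lemma}

\begin{proof}
For each coordinate $p_l$, take a decomposition of $X\setminus\{0\}$ into analytic cells, with $t=|p|$ and $p_l$ as the first two variables.
We arrange that on each two-dimensional cell the $l$-th component of the tangent vector to $X_t$ has maximal modulus either everywhere or nowhere.
Let $S_0$ consist of the one-dimensional cells and the boundary arcs of the two-dimensional cells, for all $l$.
Then the components $\sigma$ of the complement of $S_0$ satisfy (i).

Apply Lemma \ref{prep} to the coordinates of $p_\sigma$ and to the functions $dist(p_\sigma(t,y),\sigma'\cap X_t)$.
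Let $\Theta_\sigma$ be the resulting set, with $\theta_1$ and $\theta_2$ added.
We obtain $S$ by adding to $S_0$ the arcs $p_\sigma(t,\theta(t))$, for $\theta\in\Theta_\sigma$ in the strip, and then all conjugates.
This preserves (i).

Let $\sigma$ accumulate at $w_0$.
Its slope is bounded and no arc of $S$ tends to $w_0$.
So we are in case (A) of Lemma \ref{prep}, inside the strip.
The map $t^{-q}(p_\sigma-b)$ is bounded there, hence analytic.
If $\sigma'$ also accumulates at $w_0$, the distance from $\sigma$ to $\sigma'$ is $t^r$ times a unit, with $r>q$.
This proves (ii).
\end{proof}

\begin{theorem}\label{exist}
Every arc-symmetric surface germ is the image of a realization of a symmetric pizza.
\end{theorem}

\begin{proof}
{\bf Step 1.} \emph{Centers and exponents.}
Choose $Q\ge1$ such that the truncations $\gamma_{\le Q}$ of the arcs in $S$ are distinct, and each has the same denominator as $\gamma$.
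Let $\A$ be the set of these truncations.
Let $\C$ consist of all nonzero truncations of elements of $\A$ and of their conjugates.
It is closed under both operations.
Put $b_c=\gamma$ when $c=\gamma_{\le Q}\in\A$, and $b_c=c$ otherwise.
Then $b_c$ has the denominator of $c$, and $b_{\bar c}$ is the conjugate of $b_c$.

For $c\in\C$, consider the map $p\mapsto(t,x)=(|p|,|p-b_c(|p|)|)$ on $X$.
Over the complement of finitely many curves $x=\theta(t)$, the set $X$ is a finite union of graphs $p=p(t,x)$.
Apply Lemma \ref{prep} to the coordinates of $p(t,x)-b_c(t)$ and of the differences of these graphs.
Choose $1=q_0<\dots<q_{k-1}$ to include the exponents of all elements of $\C$, and the finite orders greater than $1$ of all the series $\theta$ that have appeared.
We take for $q_{k-1}$ an \emph{integer} greater than $Q$.

Let $\C_0=\{0\}$, with $b_0=0$, and let $\C_k=\A$.
For $0<i<k$, let $\C_i$ consist of the elements of $\C$ with all exponents less than $q_i$.

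{\bf Step 2.} \emph{Words.}
Let $c\in\C_i$.
By case (B) of Lemma \ref{prep}, the part of $X$ where $x>0$ and $t^{q_i}/\epsilon\le x\le\epsilon t^{q_{i-1}}$, with $\epsilon$ small, is a finite union of graphs
$$p_F(t,x)=b_c(t)+\sum c_ez^e .$$
Each series converges and has norm $x$.
Therefore $F=c+\sum c_ez^e$ is a word of stage $i$, except that it may be infinite.
Let $\W_i$ be the set of these series.

We check (P1). Let $\chi\ne1$ be a character of $\Lambda(F)$.
For a dense set of rational $\mu\in(q_{i-1},q_i)$ we have $\chi(e)=(-1)^{me(\mu)}$, where $m$ is the denominator of the weights at $\mu$.
The analytic curve $s\mapsto p_F(s^m,s^{m\mu})$ lies in $X$ for $s>0$.
Hence its other half $(\chi p_F)(t,t^\mu)$ lies in $X$.
The identities $|p_F|^2=t^2$ and $|p_F-b_c|^2=x^2$ are preserved by $\chi$, and $\chi b_c$ is $b_c$ or $b_{\bar c}$.
So this half equals $p_G(t,t^\mu)$ for some $G\in\W_i$.
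One $G$ serves for infinitely many $\mu$ in a compact interval.
A nonzero series has a unique term of least weight for all but finitely many such $\mu$.
Thus $\chi F=G$.

{\bf Step 3.} \emph{The pairing.}
Let $c\in\C_j$ and $q=q_j$.
A point $a\in\R^n$ is \emph{marked} if $c+at^q\in\C_{j+1}$.
All finite limits of $t^{-q}(\gamma-b_c)$, for $\gamma\in S$, are marked.
By Lemma \ref{regular}, the unmarked points of $Z(b_c,q)$ form finitely many analytic curves, which we call \emph{edges}.
Each edge carries finitely many \emph{sheets} of $X$.
It is an open interval, because the sheets are graphs over a coordinate.
Each of its two ends tends to a marked point or to infinity.

Near the marked point $a$, the sheets are the graphs $p_F$ of the words of stage $j+1$ with center $c+at^q$.
Near infinity, they are the graphs of the words of stage $j$ with center $c$.
Let $F$ and $F^*$ be the words at the two ends of one sheet.
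Then (P2) holds, and bundles correspond to ends of edges.

{\bf Step 4.} \emph{Condition} (P3).
Suppose that $\kappa_N(F,G)>r\ge q$, where $F$ has base $c$.
The terms of weight at most $q$ show that $\nu=\exp(\pi\sqrt{-1}\,Nq)$ equals $\pm1$, and that the base $c'=c^{[N]}$ of $G$ is $c$ or $\bar c$.
Since $\C_{j+1}$ is closed under conjugation, $w\mapsto\nu w$ takes the marked points for $c$ onto those for $c'$.
It also takes an end of the edge of $F$ to an end of the edge of $G$.
Edges are connected analytic curves, closed in the complement of the marked points.
So the whole edge of $F$ is mapped onto the edge of $G$.

Put $s=t^{1/m}$, for a common denominator $m$, and $\zeta=\exp(\pi\sqrt{-1}\,N/m)$.
In the coordinates $s$ and $w=t^{-q}(p-b_c)$, the sheet of $F$ is an analytic surface transverse to $s=0$. The same holds for $G$, with $c'$ in place of $c$.
Complexify the sheet of $F$ and apply the map $(s,w)\mapsto(\zeta^{-1}s,\nu w)$.
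Our assumption says that the image coincides with the sheet of $G$ modulo $s^l$ near one end of the edge, where $l$ is the least integer greater than $m(r-q)$.
By analytic continuation this holds along the whole edge.

At the other end, each surface is parameterized by $s$ and the squared rescaled distance to its curve $b_{c_{F^*}}$ or $b_{c_{G^*}}$.
These analytic functions correspond under our map, because the centers do.
Hence $\kappa_N(F^*,G^*)>r$.
The converse is symmetric, so $\kappa_N(F^*,G^*)=\kappa_N(F,G)$.

If we had $G=F^*$, then $w\mapsto\nu w$ would reverse an edge.
So $c'=c$, $\nu=-1$, and the edge would contain $w=0$.
For $j=0$ this is impossible, since the edge lies on the unit sphere.
For $0<j<k-1$ the point $0$ is marked.
For $j=k-1$, the equality $c^{[N]}=c$ makes $N$ even, and then $\nu=1$ because $q$ is an integer.
This proves (P3).

{\bf Step 5.} \emph{The realization.}
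In the words of each stage we keep only the terms whose exponents belong to a fixed finite set.
We choose it so large that the centers, the lattices $\Lambda(F)$, the numbers $\kappa_N$, and the leading monomials of the coordinates of $F-G$ are unchanged.
This gives a symmetric pizza $\PP$.
In its ring patches we have $|p_F-p_G|\asymp\delta_{FG}$, by Lemma \ref{prep}.

Near each edge choose a smooth function $\lambda(s,w)$ that maps the edge diffeomorphically onto $(0,1)$, and equals $\lambda_F$ and $1-\lambda_{F^*}$ near its two ends.
Then $(t,\lambda)$ parameterizes each sheet over the edge.
Together with the maps $p_F$ and the arcs of $S$, this defines $f:|\PP|\to X$.

The map $f$ is bijective.
Indeed, a point of $X$ within $O(t^{q_j})$ of $b_c$ either lies on a sheet over an edge or is close to a single marked point.
In the latter case it lies in the corresponding ring or passes to the next exponent, and the last rings surround the arcs of $S$.

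Conditions (R1) and (R2) follow from the expansions above and from $|f|=t$.
On $X_t$, the functions $x$ and $t^{q_j}\lambda$ are uniformly Lipschitz in the respective patches.
Together with the estimates of the distances between sheets, this gives (R3).
Each patch contains all the points of $X_t$ within a fixed multiple of $x$ from its core, which is (R4).
\end{proof}

\section{Realization Theorem for Symmetric Pizzas}\label{sec:real}

\begin{theorem}\label{realize}
The image of the model of a symmetric pizza is outer Lipschitz equivalent to a real algebraic germ.
\end{theorem}

\begin{proof}
In Step 1 the slices are assembled into a smooth surface.
Steps 2 and 3 make the jets of the model algebraic along each exceptional curve, while keeping the tangencies.
Steps 4 and 5 join these jets into a regular map, and Step 6 makes its image Zariski closed.

{\bf Step 1.} \emph{The smooth surface.}
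Choose a word $F$ in each orbit, and let $i$ be its stage.
A point of the real torus ${\rm Hom}(\Lambda(F),\R^*)$ has the form $e\mapsto z(e)=\chi(e)t^{e_1}x^{e_2}$.
We place the slice of $\chi F$ in the component $\chi$.

Consider the cone spanned by the functionals $e(q_{i-1})$ and $e(q_i)$, the latter replaced by $e_2$ when $i=k$.
Take a unimodular subdivision of it with at least one interior ray.
This defines a smooth real toric surface.
The map $\hat F=(c_ez(e))_e$ is regular on it, since the exponents of $F$ are nonnegative on the cone.
Let $M_F$ be the open part of this surface where $t$ is small and $\lambda<2/3$ at each end.

Consider the boundary curve of the ray $e(q_j)$.
Crossing it changes the character by $(-1)^{me(q_j)}$, where $m=m(F)$.
So it separates the slice of an end $G$ from that of $\bar G$.
For $\lambda>0$ we get smooth coordinates $(\lambda,\tau)$, where $\tau=t^{1/m}$ on the slice of $G$ and $\tau=-t^{1/m}$ on the slice of $\bar G$.
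Glue them to the coordinates for $G^*$ by $(\lambda,\tau)\mapsto(1-\lambda,\tau)$.
By Remark \ref{conseq} this is consistent, and it gives a smooth surface $M$.

The curve $D=\{tx=0\}\subset M$ has normal crossings, and $M\setminus D$ is $|\PP|$ without its arcs and origin.
The compact part $E=\{t=0\}$ consists of \emph{vertex circles}, which come from the rays $e(q_j)$, and of the circles of interior rays.
The other components of $D$ are \emph{branches}, one for each orbit of stage $k$. They lie over the arcs of $|\PP|$.
Only curves of different rays cross, so all components are embedded.
Because of the interior rays, each component meets some other circle of $E$ in exactly one point.

On a band, every term of Definition \ref{model} has the form $g(\lambda)\tau^{mr}$, where $r$ is its weight.
Thus $f_0$ is a smooth map on $M$.

Fix an integer $K\ge2$ with the following property: every smooth function on $M$ vanishing to order $K$ along $D$ satisfies the assumptions of Proposition \ref{unique}(ii), with $\eta\to0$ as $t\to0$.
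Such a $K$ exists.
Indeed, $t\partial_t$ and $x\partial_x$ are smooth on each $M_F$ and tangent to $D$.
So the function and these two derivatives are $O((tx)^{K'})$, where $K'\to\infty$ with $K$.
We call these functions \emph{negligible}.

{\bf Step 2.} \emph{The towers.}
Fix $j$. Let $q_j=r_0<\dots<r_l$ be the weights, not less than $q_j$, of the terms of the ends at $q_j$.
For each of these values $r$, we repeat the gluing of Step 1 with truncated words.

Consider the orbits of all truncations $H=F_{\le r}$.
Choose a basis $e',e''$ of $\Lambda(H)$, with weights $0$ and $1/m(H)$, such that $|z(e')|$ is a positive power of $\lambda$.
The chart of the orbit is the plane with coordinates $(z(e'),z(e''))$, restricted to $\lambda<2/3$.
It is a line bundle over an interval, whose point $z(e')=0$ we call a \emph{node}.
Each of the two sides of the node corresponds to a pair $\{H,\bar H\}$ in the orbit.

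If one member $H$ of this pair is a truncation of an end of $\PP$, glue that side to the side $\{H^*,\overline{H^*}\}$ as before.
Otherwise cut the side off at $\lambda=1/4$.
By Remark \ref{conseq} this is well defined.
We obtain a line bundle $L^r\to Y^r$, where $Y^r$ is a finite union of circles and closed intervals.
For $r=r_l$ we choose the toric coordinates of Step 1 as the basis.
Then $L^{r_l}$, near its zero section, is a neighborhood in $M$ of the vertex circles at $q_j$.

For $r'>r$, restriction of characters defines a map $L^{r'}\to L^r$ outside the fibers of the nodes.
It covers a smooth map $a:Y^{r'}\to Y^r$.
The map $a$ is a local diffeomorphism outside the nodes, and has the form $y\mapsto\pm y^d$ at a node.
On the fibers the map is $u\mapsto b(y)u^{d'}$, where $d'\ge1$.
The coefficient $b$ is smooth and nonzero, except for zeros and poles of finite order at the nodes.

When $j>0$ there is one more map of this kind.
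On a component of $L^{r_0}$ the bases of the words belong to one conjugate pair $c,\bar c$, with denominator $m_c$.
Let $\tau_c=t^{1/m_c}$ where the base is $c$, and $\tau_c=-t^{1/m_c}$ where it is $\bar c$.
The part of $f_0$ of weight less than $q_j$ is a polynomial in $\tau_c$.

We claim that each component of each $L^r$ can be identified with an algebraic line bundle over $\RP$, or over a closed interval in $\RP$, so that all these maps are rational.
Proceed upwards from $r_0$, where the identification of the base is arbitrary.
Suppose that $L^r$ is done and $r'$ is the next weight.
Embed a component of $Y^{r'}$ in $\RP$ in any way.
A map to $\RP$ is a pair of sections of a line bundle.
So Lemma \ref{approx} gives a regular map $a'$ close to $a$, with the same jets of high order at the nodes and boundary points.
Then $a'=a\circ g$ for a diffeomorphism $g$ close to the identity.
To find $g$, invert $a$ outside the nodes, and take a $d$-th root at a node.
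After changing the embedding by $g$, the map $a$ itself is regular.

Now identify the bundle with $\OO(0)$ or $\OO(1)$ in any way.
The coefficient $b$ is a rational section times a positive smooth function.
Rescaling the fibers by the $d'$-th root of this function makes $b$ rational.
At the level $r_0$ the same rescaling makes $\tau_c$ rational.
This proves the claim.

{\bf Step 3.} \emph{Approximation in the towers.}
On the band of an end $F$ at $q_j$, the part of $f_0$ of weight $r$ depends only on $F_{\le r}$.
By Remark \ref{conseq} it is the pullback of a vector function on $L^r$.
This function is homogeneous on the fibers, smooth outside the fibers of the nodes, and given by monomials near them.
On the sides that were cut off we use the same monomials.
By Lemma \ref{approx}, it becomes rational after adding a homogeneous correction which is as small as we like and vanishes to any prescribed order at the nodes.

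On the slice of $F$ the correction has the form $t^rg_F(\lambda)$.
Here $g_F$ depends only on $F_{\le r}$, and we may arrange that
$$|g_F(\lambda)|+\lambda|g_F'(\lambda)|\le\eta\lambda^N ,$$
where $N$ is large and $\eta$ is then small.
We use this formula on the two slices of each band.
At their other ends, if any, we multiply it by $\varphi$ of the coordinate $\lambda$ of that end, and extend it by zero.
Let $h$ be the sum of these functions over all bands at $q_j$.

The function $z(e')$ is regular on $M_F$ and vanishes on all its boundary curves except the curve of the ray $e(q_j)$.
So, for large $N$, the function $h$ is smooth on $M$.
It vanishes to order $K$ along every component of $D$ other than the vertex circles at $q_j$.

We check the assumptions of Proposition \ref{unique}(ii), with the constant $O(\eta)$.
The bounds on the slices hold since $t^{q_j}\lambda\le x$.
Let $F,G$ belong to one ring patch.
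If $F_{\le r}=G_{\le r}$, then $h$ has the same values on their slices.
Otherwise $F-G$ contains a monomial of weight at most $r$, and $\delta_{FG}\ge t^r\lambda^N$ for large $N$.
In a bundle patch at $q_j$ the values of $h$ agree if $\kappa_0(F,G)>r$, and they are $O(\eta t^r)$ in any case.
In the bundle patches at the other ends, $\lambda^N$ is bounded by a high power of $t$.

Add these functions, for all $j$ and $r$, to $f_0$, and call the result $f_1$.
By Proposition \ref{unique}(ii), the map $f_1\circ f_0^{-1}$ is bi-Lipschitz when $\eta$ is small.
Along a vertex circle, $f_1$ agrees to order $K$ with a map on $L^{r_l}$ that is rational, smooth and polynomial on the fibers, hence regular.
Along every other component of $D$ it agrees to order $K$ with $\hat F$.

{\bf Step 4.} \emph{The algebraic surface.}
Let $\pi(y)=(y,|y|^2)/(1+|y|^2)$.
This map embeds the target of $f_0$ in a sphere, and it is bi-Lipschitz near $0$.
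For $c\in\A$ with denominator $m$, the curve $s\mapsto(a_js^{mq_j})_j$ has coprime exponents, so its image is algebraic.
Let $A$ be the union of the images of these curves under $\pi$, together with the points $0$ and $(0,1)$.
It is an algebraic set.
Since $\A$ is closed under conjugation, the germ of $A$ at $0$ is exactly the image of the arcs of $|\PP|$ and the origin.

For each component $C$ of $D$ we now have the following data.
There is a smooth embedding $\iota_C$ of a neighborhood of $C$ into some $\OO(d)$, which takes $C$ into the zero section, and onto it if $C$ is a circle.
There is also a map $R_C$, regular near the zero section, such that $\pi f_1-R_C\iota_C$ vanishes to order $K$ along $C$.
For vertex circles this is Step 3.
For the circles of interior rays it is the toric structure.

For a branch, take the toric coordinates $(u_1,u_2)$ in which $C=\{u_2=0\}$, and put $R_C=\pi\hat F$.
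The vector $\hat F(u_1,0)$ is a polynomial of some degree $d_0>0$.
For large $d$, the map $u_1^{-d_0}\hat F$ is a polynomial in $(1/u_1,\,u_1^du_2)$ that does not vanish at the origin.
Hence $R_C$ is regular near the whole zero section of the bundle with this transition map.
It sends the zero section into $A$, and it vanishes there only at $u_1=0$.

Double the surface $\{t\le t_0\}\subset M$ along its boundary, and call the result $\hat M$.
The branches close up to disjoint circles.
Let $\hat D$ be their union with $E$.
By Theorem \ref{relnash}, we may assume that $\hat M$ is a nonsingular algebraic subset of a unit sphere, and that the circles of $\hat D$ are nonsingular algebraic curves.

{\bf Step 5.} \emph{The regular map.}
Let $C$ be a circle of $\hat D$.
Choose a circle $C'\subset E$ meeting it exactly once, and put $\mathcal H=\OO(C')$.
This bundle is nontrivial on $C$.
So, if $C\subset E$, the map $\iota_C$ is given by two smooth sections $s_0,s_1$ of $\mathcal H$ and a smooth section of $\mathcal H^d$ vanishing on $C$.
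The last one is a section of $\mathcal H^d\otimes\OO(-C)$.
Lemma \ref{approx} provides a map $\iota'_C$, regular near $C$ and close to $\iota_C$, which takes $C$ to the zero section.
We choose it with the same $2K$-jets as $\iota_C$ at the crossing points.

For a closed-up branch, let $s_1$ be the section of $\mathcal H$ that defines $C'$.
Choose the other two regular sections so that $\iota'_C$ has the $2K$-jet of $\iota_C$ at the crossing point.
Then $u_1=s_1/s_0$ has no other zero on $C$.

Let $\mathcal R$ be the ring of regular functions on $\hat M$, and let $I_C$ be the ideal of $C$.
The components of $R_C\iota'_C$ define elements of $\mathcal R/I_C^K$.
At a crossing point of two circles $C,C'$, the ideal $I_C^K+I_{C'}^K$ contains the $2K$-th power of the maximal ideal.
So the two elements agree modulo $I_C^K+I_{C'}^K$, since both agree there with the jet of $\pi f_1$.
The sequence
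$$\mathcal R\longrightarrow\bigoplus_C\mathcal R/I_C^K\longrightarrow\bigoplus_{C\ne C'}\mathcal R/(I_C^K+I_{C'}^K)$$
is exact.
Indeed, the maximal ideals of $\mathcal R$ are the real points, and at most two circles pass through each point.
We obtain a regular map $f_2$ on $\hat M$, congruent to $R_C\iota'_C$ modulo $I_C^K$ for every $C$.
By construction,
\begin{equation}\label{fiber}
f_2(\hat D)\subset A,\qquad f_2^{-1}(0)\cap\hat D=E .
\end{equation}

The diffeomorphisms $\iota_C^{-1}\iota'_C$ are defined near $C\cap E$ and preserve $C$.
They have the $2K$-jet of the identity at the crossing points.
Patch them in the same way, using a smooth partition of unity and a tubular retraction onto $\hat M$.
This gives a smooth map $\Psi$ near $E$ that agrees with each of them to order $K$ along its curve.
It is a local diffeomorphism, injective on $E$.
So it is a diffeomorphism between neighborhoods of $E$, and it preserves $D$.
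The difference $f_2\Psi^{-1}-\pi f_1$ is negligible.

{\bf Step 6.} \emph{The algebraic germ.}
We use the blowing down construction of Akbulut and King \cite[Section 2.6]{AK}.
Let $\rho$ be a polynomial whose zero set in $\hat M$ is $\hat D$, and let $\rho_A$ be a polynomial with zero set $A$.
Put $\omega(y,u)=u^2+\rho_A(y)^{2K}$, and define
$$\Phi(p)=\big(f_2(p),\ \rho(p)^K,\ \omega(f_2(p),\rho(p)^K)\,p\big),\qquad p\in\hat M .$$
The graph of $(f_2,\rho^K)$ is the zero set of a polynomial $P_0(y,u,p)\ge0$.
It is also the zero set of $P=(|p|^2-1)^{2d}+P_0$, where $4d>\deg P_0$.

The expression $\omega^{4d}P(y,u,p/\omega)$ is a polynomial. Let $Y$ be its zero set.
Where $\omega\ne0$, the set $Y$ coincides with $\Phi(\hat M\setminus\hat D)$.
Where $\omega=0$, the polynomial equals $|p|^{4d}$.
Therefore
$$Y=\Phi(\hat M)\cup\big(A\times\{0\}\big).$$
By (\ref{fiber}) we have $\Phi^{-1}(0)=E$.
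Since $\hat M$ is compact, only a neighborhood of $E$ contributes to the germ of $\Phi(\hat M)$ at the origin.

Thus the germ of $Y$ is the image of the map on $|\PP|$ that equals $\Phi\Psi^{-1}$ on the slices and $(\pi f_1,0,0)$ on the arcs.
This map differs from $(\pi f_1,0,0)$ by negligible functions.
By Proposition \ref{unique}(ii), its composition with $f_0^{-1}$ is a bi-Lipschitz homeomorphism onto the germ of $Y$.
\end{proof}

\begin{theorem}\label{main}
For a surface germ $X$ the following conditions are equivalent.

{\bf 1.} $X$ has the outer Lipschitz type of a real algebraic germ.

{\bf 2.} $X$ has the outer Lipschitz type of a real analytic germ.

{\bf 3.} $X$ has the outer Lipschitz type of an arc-symmetric surface germ.

{\bf 4.} $X$ has the outer Lipschitz type of the model of a symmetric pizza.
\end{theorem}

\begin{proof}
Clearly 1 implies 2, and 2 implies 3.
Theorem \ref{exist} and Proposition \ref{unique}(i) show that 3 implies 4.
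Theorem \ref{realize} shows that 4 implies 1.
\end{proof}

\section{Realization Theorem for H\"older Complexes}\label{sec:holder}

A \emph{H\"older complex} is a finite graph $\Gamma$ with a rational exponent $\beta\ge1$ on each edge.
Loops, multiple edges and isolated vertices are allowed.
It describes a surface germ with link $\Gamma$, in which an edge with exponent $\beta$ corresponds to a piece inner Lipschitz equivalent to $\{0\le y\le t^\beta\}$.
A \emph{subdivision} replaces an edge by a path with the same least exponent.
By \cite{B}, two germs are inner Lipschitz equivalent if, and only if, their complexes agree up to subdivision.
The necessity holds for arbitrary bi-Lipschitz homeomorphisms.
They preserve the components of the topologically regular part, and the order $t^{\beta+1}$ of the area of each component in the ball of radius $t$.

For $q\in\Q$, let $2^{d(q)}$ be the largest power of $2$ dividing its denominator.
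The \emph{level} of a center is the maximum of $d$ over its exponents.
Fix a list $1=q_0<\dots<q_{k-1}$ containing the exponents of $\Gamma$.

\begin{definition}
A $j$-\emph{cluster} is a connected component of the subgraph formed by all the vertices and by the edges with $\beta>q_j$.
We also admit two kinds of \emph{trivial} $j$-clusters: the empty set, and an interior point of an edge with $\beta\le q_j$.
The half-edges leaving a cluster are its \emph{legs}.

For a $j$-cluster $B$ with $j<k-1$, the space $G(B)$ is obtained by contracting each $(j+1)$-cluster in $B$ to a point and attaching an open ray for each leg.
Its points are $(j+1)$-clusters.
Similarly, $G(\Gamma)$ is obtained from $\Gamma$ by contracting the $0$-clusters.
To each of these spaces we may add finitely many isolated points, which stand for the empty cluster.
\end{definition}

\begin{definition}\label{balanced}
For $s\ge0$, we define a relation $B\sim_sB'$ on $j$-clusters by descending induction on $j$.
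For $j=k-1$ it means that both clusters are empty, or that both are points with the same even number of legs.
For $j<k-1$, let $q=q_{j+1}$.

{\bf (a)} If $d(q)\le s$, it means that there is a homeomorphism $h:G(B)\to G(B')$ such that $y\sim_sh(y)$ for all $y$.

{\bf (b)} If $d(q)>s$, it means that $B$ and $B'$ have the same number of legs, and that each of $G(B),G(B')$ has an involution $h$ with exactly one fixed point.
The two fixed points must satisfy $y_0\sim_sy_0'$, and all other points must satisfy $y\sim_{d(q)}h(y)$.

The complex is \emph{balanced} if $G(\Gamma)$ has an involution $h$ without fixed points, such that $y\sim_0h(y)$ for all $y$.
\end{definition}

All but finitely many points of these graphs are trivial clusters, so the condition can be checked by a finite search.
Related clusters have the same even number of legs, and $T\sim_sT$ for each trivial cluster $T$.

\begin{lemma}\label{invariant}
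Being balanced does not depend on the list $q_j$, and is not affected by subdivision.
\end{lemma}

\begin{proof}
Subdivision does not change the topology of the spaces $G(B)$.
Its new clusters are paths with two legs, which behave as trivial ones.
To change the list, we prove two statements by descending induction on $j$. In both, $T$ is a trivial cluster.

\emph{If $B\sim_{s'}T$ and $s\le s'$, then $B\sim_sT$.}
Unless $s<d(q)\le s'$, the same maps work.
In that remaining case, $G(B)$ is a finite set, or the union of a line and a finite set.
By induction, each of its points is $\sim_{d(q)}$-related to a trivial cluster.
Choose an involution that fixes one trivial point and sends every nontrivial point to a trivial one.

\emph{If $B\sim_sT$ and $B'\sim_sT$, then $B\sim_sB'$.}
In case (a), choose a homeomorphism that matches the nontrivial points of each space with trivial points of the other.
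In case (b), keep the involutions and apply induction to their fixed points.

Now insert a new number in the list.
The new spaces $G(B)$ are stars, with center $B$ and one ray for each leg.
An old relation $B\sim_sB'$ clearly persists.
Conversely, suppose that the new relation holds.
Then either the two centers are matched with each other, or there are $0$ or $2$ legs and each center is related to $T$ with an index at least $s$.
The two statements give the old relation in the latter case.
\end{proof}

\begin{theorem}\label{lne}
A H\"older complex describes a normally embedded real algebraic germ if, and only if, it is balanced.
Thus a normally embedded surface germ has the outer Lipschitz type of a real algebraic germ if, and only if, its H\"older complex is balanced.
\end{theorem}

\begin{proof}
{\bf Step 1.} \emph{Necessity.}
Let $X$ be algebraic and normally embedded, and use the notation of Section \ref{sec:exist}.
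The arcs of $S$ cut $X$ into a H\"older complex.
By Lemma \ref{regular}(i), its exponents are orders of differences of arcs in $S$, so they belong to the list $q_j$.

By normal embedding, the arcs of $X$ at distance $o(t^{q_j})$ from $b_c$, for $c\in\C_{j+1}$, form a single $j$-cluster $B(c)$, possibly trivial.
The set $Z(b_c,q_{j+1})$, together with its marked points, is $G(B(c))$.
Each edge carries only one sheet.
Similarly, a word is determined by its part $c+vx$.
Indeed, two such words would be at outer distance $o(x)$ and at inner distance $\gtrsim x$.
So restriction of characters from $\Lambda(F)$ to $\Lambda(c+vx)$ is injective, hence bijective.
The pairs $(c,v)$ of each stage are therefore invariant under $v\mapsto-v$ and $c\mapsto\bar c$.
In particular, $B(c)$ and $B(\bar c)$ have the same even number of legs.

We show by descending induction that $B(c)\sim_sB(\bar c)$, where $s$ is the level of $c$.
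Let $F$ be an end at $q=q_{j+1}$ with base $c$.
Since $F$ and $\bar F$ lie over different edges, $\bar F_{\le q}$ is the conjugate of $F_{\le q}$.
We apply Step 4 of the proof of Theorem \ref{exist}.
If $d(q)\le s$, one of the maps $w\mapsto\pm w$ takes $G(B(c))$ onto $G(B(\bar c))$.
If $d(q)>s$, the map $w\mapsto-w$ preserves each of these spaces, and its fixed points have the centers $c$ and $\bar c$.
In both cases the other marked points are matched by conjugation of their centers, whose level is $\max(s,d(q))$.
This is Definition \ref{balanced}.
At $q_0$ the same argument gives the antipodal involution of $G(\Gamma)$.

{\bf Step 2.} \emph{Centers for a balanced complex.}
Follow the maps $h$ of Definition \ref{balanced}, starting from $G(\Gamma)$.
In each space that occurs, mark a finite set of points, compatibly with $h$.
It should contain all nontrivial points and all fixed points, and meet every component.
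We assign centers to the marked clusters, so that clusters matched by $\sim_s$ receive conjugate centers of level $s$.

In $G(\Gamma)$, a pair $y,h(y)$ receives $\pm at$, where $|a|=1$.
Suppose that $B,B'$ have received $c,\bar c$.
In case (a), the point $y$ receives $c+at^q$, and $h(y)$ receives the conjugate center.
In case (b), the fixed points keep $c$ and $\bar c$, and a pair $y,h(y)$ receives $c\pm at^q$ or $\bar c\pm at^q$.
The nonzero vectors $a$ are chosen so that different points receive different centers.
Let $\A$ consist of the centers of the nonempty marked $(k-1)$-clusters.

{\bf Step 3.} \emph{Words and the pairing.}
Let two matched $j$-clusters have centers $c,\bar c$ of level $s$, and $2l$ legs each.
Fix unit vectors $v_1,\dots,v_l$, distinct up to sign.
A \emph{labeling} identifies the legs of the first cluster with the words $c\pm v_ix$, and those of the second with the words $\bar c\pm v_ix$.
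At an exponent $\mu$, the conjugate of the end $c+vx$ is $c-vx$ if $d(\mu)>s$.
If $d(\mu)\le s$, it is $\bar c\pm vx$, with a sign independent of $v$.

The maps $h$ at $q_j$ and, when $j<k-1$, at $q_{j+1}$ induce involutions of these $4l$ legs.
Each of them is the conjugation at that exponent for a suitable labeling.
The two labelings may be different.
They can be joined by two operations: independent signed permutations of the labels on the two clusters, and one arbitrary permutation applied to both.
Indeed, the first operation gives a transposition on one cluster only, and the second conjugates it to any other transposition.
The first operation preserves the conjugation at any $\mu$ with $d(\mu)>s$.
The second preserves the conjugation at any $\mu$ with even numerator.

In each interval $(q_j,q_{j+1})$, for $j<k-1$, insert a long sequence of new exponents.
We take them alternately with $d(\mu)$ greater than all levels and with even numerator.
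Use the words above at each of the resulting stages, changing the labeling by one operation at each new exponent.
At a new exponent, pair the two ends that label the same leg.
At an old exponent, pair the ends along the edges of the marked graphs.

Conditions (P1) and (P2) are clear.
Every term of an end at an exponent $\mu$ has weight at most $\mu$.
So (P3) says only that $m(F)=m(F^*)$, that conjugation commutes with the pairing, and that $F^*\ne F,\bar F$.
The first holds since the bases agree, and the second holds by construction.
The third holds since the fixed points of $h$ are marked, so that no edge is reversed.

The link of the model is obtained by substituting the spaces $G(B)$ into each other, so it is $\Gamma$.
Along an edge of $\Gamma$, the least exponent at which a band occurs is its exponent $\beta$.
Hence the H\"older complex of the model is a subdivision of $\Gamma$.

Each bundle consists of one end, and $\delta_{FG}\asymp x$ for distinct words in a ring patch.
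So (\ref{far}) holds for any two points with the same $t$ that are not on a common slice or band.
A path of comparable length joins them.
It follows the two legs inwards, and then passes through the smallest cluster containing both of their clusters, or through the origin if there is none.
Thus the model is normally embedded, and Theorem \ref{realize} gives the required algebraic germ.
The second statement of the theorem follows from the inner classification \cite{B}.
\end{proof}

\begin{corollary}
Let $X$ be a normally embedded surface germ whose link is a disjoint union of circles, with least exponents $\beta_1,\dots,\beta_m$.
Then $X$ has the outer Lipschitz type of a real algebraic germ if, and only if, every $\beta>1$ with odd denominator occurs an even number of times among the $\beta_i$.
\end{corollary}

\begin{proof}
A circle with $\beta=1$ remains a circle in $G(\Gamma)$, and has a free involution.
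A circle with $\beta>1$ becomes an isolated point $B_\beta$.
If $d(\beta)>0$, then $B_\beta\sim_0\emptyset$ by (b).
If $d(\beta)=0$, case (a) applies at the exponent $\beta$ for every $s$.
So this circle must be matched with another circle with the same exponent, and any such circle will do.
\end{proof}

\begin{corollary}
It is decidable whether a given H\"older complex describes a normally embedded real algebraic germ.
The problem is NP-hard, even when all exponents equal $1$.
\end{corollary}

\begin{proof}
Decidability follows from Theorem \ref{lne}.
It is NP-complete to decide whether a simple graph has an automorphism of order two without fixed vertices \cite{Lu}.
Double each edge of the graph, attach two loops at each vertex, and put $\beta=1$ everywhere.
All degrees are now even and at least four.
The complex is balanced if, and only if, it has a free involution.
This happens exactly when the original graph has such an automorphism, since a reversed edge can be exchanged with its double.
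\end{proof}

\end{document}
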